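\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage[authoryear,round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{\Large\textsc{The Price of Choice Bracketing under Risk}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Settling many risky decisions one at a time is usually thought to cost money in proportion to their number. This paper shows that it need not. Take any preference over total wealth that respects stochastic dominance, and any $n$ independent decisions with bounded stakes. There is an average of CARA certainty equivalents such that maximizing it decision by decision is optimal up to a \emph{total} loss of order $\log n$ stakes. If all probabilities are at least $\eta$, the loss is at most of order $\log\log\log(1/\eta)$, however large $n$ is. Both rates are tight. These certainty equivalents are also indispensable: a closed family of rules that omits one of them has a linear worst-case loss. When the decisions arrive at random, a logit version of the rule, fixed before any decision is seen, loses order $\sqrt n$, and no procedure that treats decisions in isolation achieves a better rate. Finally, with a fixed number of aggregate states narrow bracketing remains cheap, while correlation neglect has a linear cost.
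\end{abstract}

\section{Introduction}

People make many risky decisions, and they tend to make them one at a time. This habit, known as narrow bracketing \citep{RLR}, is well documented \citep{TK,RW,EF} and is usually counted as a mistake. In the experiment of \cite{TK}, many subjects combine two reasonable choices into a lottery that is worse than an available one by a sure amount. \cite{RW} show that a narrow bracketer can be led into a dominated pair of choices unless she has constant absolute risk aversion (CARA). If a pair that wastes a sure amount is repeated, the loss grows in proportion to the number of decisions.

\cite{Zhang} argues for a different reading, under which narrow bracketing is a sensible way to simplify a hard problem. He axiomatizes a decision maker (DM) who replaces the risk from each source by its certainty equivalent and, when the prizes are money, adds the results. His axioms describe what the heuristic looks like. They leave open the question on which his reading depends: \emph{how much must a DM lose by using it?}

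The best existing answer is due to \cite{MPST}. They show that separate choices over independent gambles avoid stochastic dominance violations exactly when all of them maximize the same average of CARA certainty equivalents. This is a first welfare theorem for bracketing. It says that certain narrow choices are undominated. It gives no guarantee to a DM whose own preference is not such an average, such as an expected utility maximizer with decreasing risk aversion or an agent with rank-dependent utility.

This paper proves the second welfare theorem, with a sharp error term. A DM faces $n$ menus of independent gambles with prizes in $[0,1]$, and she cares about the distribution of her total payoff. We assume only that her preference is a weak order that respects stochastic dominance. We call an average of CARA certainty equivalents an \emph{additive rule}. Theorem \ref{thm:main} says that, for a suitable additive rule, maximizing the rule in each menu separately comes within
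\[
2\log_2\min\{n,\ \ln\ln(1/\eta)\}+124
\]
dollars of her optimum, where $\eta$ is a lower bound on the probabilities in the gambles. This is the loss over all decisions together, while the total at stake is $n$. If no probability is below $10^{-23}$, the loss is at most $128$ stakes, whether she faces a thousand decisions or a trillion. The constants are not optimized, but the rate is exact, even for risk-averse expected utility maximizers.

Our second result shows that additive rules are the right class. A closed family of narrow rules either contains all of them, and then its worst-case loss is at most logarithmic, or omits one, and then its worst-case loss is linear. There is no case in between.

As with prices in the second welfare theorem, the rule in Theorem \ref{thm:main} is matched to the whole problem, and in nongeneric problems ties must be broken in the right way. Our third result removes both features. Suppose that the menus are drawn independently from known distributions. Then a single logit rule, chosen before any menu is seen, comes within order $\sqrt n$ of a DM who sees all the menus and optimizes globally. No procedure that decides each menu in isolation attains a better rate.

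We give two applications to the heuristics studied by \cite{Zhang}. First, a good narrow bracketer may have to violate the independence axiom within each bracket, even when her true preference is expected utility. Second, narrow bracketing and correlation neglect have very different welfare costs. With a fixed number of aggregate states, the first costs order $\log n$ and the second can cost order $n$.

\bigskip
\noindent{\bf Related Literature.} \cite{KZ} extend the axiomatic analysis of \cite{Zhang} to many dimensions, which the DM groups, orders and evaluates recursively. Averages of CARA certainty equivalents appear in \cite{GKLT}. \cite{MPST} prove that they are the only monotone statistics that are additive over independent risks, and \cite{Whit} treats vector risks. \cite{SSTW} derive logit responses to these statistics from bracketing axioms in games. These papers characterize behavior. We bound what the behavior costs a DM with an arbitrary monotone preference.

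Other papers explain bracketing by limited attention or information \citep{KM,Lian}. \cite{Camara} shows that computationally tractable expected utility maximization takes the form of choice bracketing. His theorems restrict the preference. Ours leave the preference free and restrict the risks to be independent and bounded.

The proofs borrow several ideas. The link between cumulant generating functions and stochastic dominance is known for many copies of a fixed gamble \citep{AN} and for a suitably chosen background risk \citep{MPST}. We need a version that is uniform over sums of different gambles. We obtain it from a tail bound of the kind that \cite{ZS} prove for binomial laws, using the classical method of tilting and normal approximation \citep[see][]{FGL}. We claim no novelty for that tail bound. The supporting hyperplane step follows \cite{ABB}. The rounding step is a substitute for the Shapley--Folkman lemma \citep{Starr} in infinite dimensions, and it adapts the iterated rounding of \cite{BF} and \cite{Bohus}. The lower bound uses the binary tree example from discrepancy theory \citep[see][]{Kun}. Theorem \ref{thm:logit} is in the spirit of fixed bid prices in revenue management \citep{TvR}.

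\section{Primitives}

A \emph{lottery} is a probability measure on $\bR$ with finite support. We write $\delta_x$ for the sure amount $x$, $p*q$ for the law of the sum of independent draws from $p$ and $q$, and $p+c$ for $p*\delta_c$. We write $p\ge_1q$ if every increasing function has a weakly higher expectation under $p$ than under $q$. We write $p\ge_2q$ if this holds for every increasing concave function.

A \emph{gamble} is a lottery with prizes in $[0,1]$, so the unit of money is the stake of a single decision. It is \emph{risky} if it has at least two prizes. A \emph{menu} is a finite nonempty set of gambles, of any size. A \emph{problem} is a list of menus $M=(M_1,\dots,M_n)$. A \emph{profile} $P=(P_1,\dots,P_n)$ selects one gamble $P_i\in M_i$ from each menu. The selected gambles are independent, so the total payoff has law
\[
\bar P=P_1*\cdots*P_n .
\]
For $\eta\in[0,1/16]$, we call $M$ an \emph{$(n,\eta)$-problem} if every prize of every gamble has probability at least $\eta$. The case $\eta=0$ imposes no restriction.

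The \emph{top gap} of a risky gamble is the difference between its two largest prizes. A problem is \emph{generic} if the risky gambles listed in $M_1,\dots,M_n$, counted with multiplicity, have pairwise distinct top gaps. An arbitrarily small change in prizes makes any problem generic.

The DM's true preference is a binary relation $\succsim$ on lotteries over the total payoff. It may reflect any initial wealth and any independent background risk.

\section{Representations}

\subsection{Benchmark: Broad Bracketing}

A broad bracketer compares all profiles and selects one whose total is best under $\succsim$. We measure any other profile against this benchmark in money.

\begin{definition}[Loss]
The \textbf{loss} of a profile $Q$ in the problem $M$ is
\[
\ell(Q)=\inf\{c\ge0:\ \bar Q+c\succsim\bar P\ \text{ for every profile $P$ of $M$}\}.
\]
\end{definition}

\subsection{Heuristic: Narrow Bracketing}

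A narrow bracketer gives each gamble a certainty equivalent and never looks at the total.

\begin{definition}[Narrow choice]
A \textbf{rule} is a real function $R$ on gambles with $R(\delta_x)=x$. A profile $Q$ is a \textbf{narrow choice} of $R$ if $Q_i$ maximizes $R$ on $M_i$ for every $i$.
\end{definition}

Equivalently, $Q$ maximizes $\sum_iR(Q_i)$. The symmetric monetary model of \citet[Section 6.1]{Zhang} is the case in which $R$ is the certainty equivalent $CE_v$ of an expected utility index $v$.

For a lottery $p$, let
\[
\Lambda_p(t)=\ln\sum_xp(x)e^{tx},\qquad K_p(t)=\frac{\Lambda_p(t)}{t},
\]
where $K_p(0)$ is the mean of $p$. Thus $K_p(t)$ is the CARA certainty equivalent of $p$ with coefficient of risk aversion $-t$.

\begin{definition}[Additive rule]
An \textbf{additive rule} is a rule of the form
\[
R_\mu(p)=\sum_t\mu(t)K_p(t),
\]
where $\mu$ is a probability measure on $\bR$ with finite support. It is \textbf{risk averse} if $\supp\mu\subseteq(-\infty,0]$.
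\end{definition}

The same formula defines $R_\mu$ on all lotteries. It respects $\ge_1$ and satisfies $R_\mu(p*q)=R_\mu(p)+R_\mu(q)$. So its choices do not depend on how the decisions are grouped into brackets.

\begin{definition}[Logit rule]
Under the \textbf{logit rule} $(\mu,\beta)$, with $\beta\ge0$, the DM selects $p\in M_i$ with probability proportional to $\exp(\beta R_\mu(p))$, independently across menus.
\end{definition}

\section{Axioms and Main Results}

We impose two axioms on the true preference throughout.

\medskip
\noindent{\bf Axiom Weak Order}: The relation $\succsim$ is transitive, and it ranks every pair of lotteries.

\medskip
\noindent{\bf Axiom Monotonicity}: If $p\ge_1q$, then $p\succsim q$.

\medskip
\noindent We assume neither continuity nor any form of independence. Some statements add the following axiom.

\medskip
\noindent{\bf Axiom Risk Aversion}: If $p\ge_2q$, then $p\succsim q$.

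\subsection{The Price of Narrow Bracketing}

Let
\[
L=L(n,\eta)=\log_2\min\{n,\ \ln\ln(1/\eta)\},\qquad L(n,0)=\log_2n .
\]

\begin{theorem}\label{thm:main}
Let $n\ge1$ and $\eta\in[0,1/16]$.

i). For every profile $P$ of an $(n,\eta)$-problem, some additive rule has a narrow choice $Q$ with
\[
\bar Q+2L+124\ \ge_1\ \bar P .
\]
The same holds with a risk-averse additive rule if $\ge_1$ is replaced by $\ge_2$. If the problem is generic, then in both cases the rule can be chosen so that $Q$ is its only narrow choice.

ii). There are an $(n,\eta)$-problem and a risk-averse expected utility preference for which every narrow choice of every additive rule has loss at least $(L-5)/10$.
\end{theorem}

Apply part i) to the DM's optimal profile. It shows that \emph{every} preference satisfying the two axioms has an additive rule and a narrow choice with loss at most $2L+124$. Under Risk Aversion, the rule can be taken to be risk averse as well.

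To summarize both parts, define the \emph{price} of a nonempty family $\cR$ of rules by
\[
\pi_\cR(n,\eta)=\sup_{\succsim,\,M}\ \inf_{R\in\cR}\ \min\{\ell(Q):Q\text{ is a narrow choice of }R\}.
\]
The supremum runs over all preferences satisfying the two axioms and all $(n,\eta)$-problems. For the family of additive rules, Theorem \ref{thm:main} gives
\[
\frac{L-5}{10}\ \le\ \pi_\cR(n,\eta)\ \le\ 2L+124 .
\]

\subsection{Which Rules Are Needed}

Call a family of rules \emph{closed} if it is closed in the topology of pointwise convergence on gambles.

\begin{theorem}\label{thm:class}
Let $\cR$ be a nonempty closed family of rules. The following statements are equivalent:

i). $\liminf_{n\to\infty}\pi_\cR(n,0)/n=0$;

ii). $\pi_\cR(n,0)\le2\log_2n+124$ for all $n$;

iii). $\cR$ contains every additive rule.
\end{theorem}

The closure of the additive rules is therefore the smallest closed family with a vanishing loss per decision. This closure is obtained by letting $\mu$ be any Borel probability measure on $[-\infty,+\infty]$. By Theorem 1 of \cite{MPST}, it consists exactly of the monotone additive statistics, restricted to gambles. Theorem \ref{thm:class} thus singles out those statistics by their performance, without assuming that rules are additive or monotone.

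\subsection{A Rule Fixed in Advance}

An \emph{environment} is a list of independent random menus $M_1,\dots,M_n$, each with finitely many possible values. They need not be identically distributed. A procedure is \emph{isolated} if its choice from $M_i$ depends only on $i$, on $M_i$, and on a private random draw. The draws are independent of each other and of the menus. Logit rules are isolated. We compute the loss of the realized profile in the realized problem, so the benchmark is a broad bracketer who sees every menu before choosing.

\begin{theorem}\label{thm:logit}
i). Fix a preference satisfying the two axioms, an environment in which every menu has at most $m$ gambles, and $\delta\in(0,1)$. There is a logit rule $(\mu,\beta)$ whose loss is at most
\[
10\sqrt{mn}+\sqrt{2n\ln(2/\delta)}+85
\]
with probability at least $1-\delta$. Under Risk Aversion, $R_\mu$ can be taken to be risk averse.

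ii). There is $\gamma>0$ with the following property. For every large even $n$, there are an environment with $m=2$ and a risk-averse expected utility preference for which every isolated procedure loses at least $\gamma\sqrt n$ with probability at least $1/2$.
\end{theorem}

The rule in part i) is a rule of thumb in the ordinary sense. It is adapted to the DM's preference and to the kind of decisions that she expects. Once it is fixed, she needs no memory of past choices and no knowledge of the other menus.

\section{Proof Sketch}\label{sec:sketch}

The upper bound in Theorem \ref{thm:main} rests on three observations.

First, the function $K_{\bar P}$ determines every quantile of $\bar P$ up to an absolute constant. For $z>0$, the quantile at level $\Phi(z)$, where $\Phi$ is the standard normal distribution function, is within $50$ of
\[
\inf_{t>0}\Big\{K_{\bar P}(t)+\frac{z^2}{2t}\Big\}.
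\]
This holds for all $n$ and arbitrarily far into the tails. So $K_{\bar Q}\ge K_{\bar P}$ implies stochastic dominance up to a constant. We may therefore treat the numbers $K_{\bar P}(t)$ as quantities of goods indexed by $t$, which every monotone DM likes.

Second, these goods add up across decisions, because $K_{\bar P}=\sum_iK_{P_i}$. If the DM could split each decision into fractions, the feasible set would be convex, and an efficient point above $K_{\bar P}$ would be supported by prices $\mu$. Maximizing value at these prices is narrow bracketing with the rule $R_\mu$.

Third, the fractions must be rounded. There are infinitely many goods, so the Shapley--Folkman lemma does not apply. However, each $K_p$ is monotone and bounded. This lets us halve the number of split decisions at a cost of $2$, which gives $\log n$. Convexity of $\Lambda_p$ makes the early halvings almost free. Only the last $\log\log\log(1/\eta)$ or so are costly.

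For the lower bound, we attach decisions to the nodes of a binary tree. Each decision has two extreme options and a diversified option that costs slightly more. No additive rule pays for diversification. Whichever extremes it selects, the errors accumulate along some branch of the tree.

For Theorem \ref{thm:logit}, we show that the feasible set of goods in a typical realization lies, up to order $\sqrt{mn}$, below its expectation. We then choose the policy of maximal entropy that delivers a target bundle on average. This policy is a logit rule.

\section{Applications and Discussions}

\subsection{Expected Utility within Brackets}

In the model of \cite{Zhang}, the DM satisfies the independence axiom within each source. One might expect this to be harmless when her true preference is expected utility. With a common index across sources, it is not.

\begin{proposition}\label{prop:eu}
Let $u(x)=-e^{-x}-e^{-2x}$. There is $\gamma>0$ such that, for every $n$, there are a problem with $2n$ binary menus and an initial wealth with the following property. For the expected utility maximizer with index $u$, every narrow choice of every rule $CE_v$, with $v$ continuous and strictly increasing, has loss at least $\gamma n$.
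\end{proposition}

The index $v$ may be tailored to the problem, and ties may be broken in the DM's favor. The problems use only three distinct gambles, so by Theorem \ref{thm:main} some additive rule has a loss that is bounded in $n$. An observer who saw this DM use that rule would record violations of independence. Yet she would be doing nearly as well as possible by her own expected utility standard.

\subsection{Aggregate Risk and Correlation Neglect}

Now let there be $k$ aggregate states. An option is a list $p=(p^1,\dots,p^k)$ of gambles, one for each state, and the selected options are independent conditional on the state. Write $\bar P^s$ for the law of the total in state $s$. A \emph{state-priced rule} is
\[
R_\mu(p)=\sum_{s,t}\mu(s,t)K_{p^s}(t),
\]
where $\mu$ is a finitely supported probability measure on $\{1,\dots,k\}\times\bR$. Such a rule still evaluates each option in isolation, but it attends to how the option varies with the state. By contrast, a rule \emph{neglects correlation} if it depends only on the unconditional law of an option. We require such a rule to increase strictly when a positive sure amount is added.

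\begin{proposition}\label{prop:cn}
i). For every profile $P$ of a problem with $n$ menus and $k$ states, some state-priced rule has a narrow choice $Q$ with
\[
\bar Q^s+2k\log_2(2n)+76\ \ge_1\ \bar P^s\qquad\text{for every state }s .
\]

ii). For every $n$, there is a problem with $2n$ menus and two states in which every rule that neglects correlation costs a CARA expected utility maximizer at least $n/2-\ln2$.
\end{proposition}

Part i) gives dominance state by state, so it also covers state-dependent utility and ambiguity about the state. \cite{Zhang} separates the two heuristics by their axioms. Proposition \ref{prop:cn} separates them by their cost.

\section{Conclusion}

For independent monetary risks with bounded stakes, deciding one problem at a time costs very little, provided that the DM uses a suitable certainty equivalent. This holds for every monotone preference, and the certainty equivalents that are needed are the monotone additive statistics. The large losses associated with narrow bracketing come from using an unsuitable rule within each bracket or from ignoring common risk.

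Our results concern the existence of a good rule. They do not say how a DM finds or learns it. They also leave open the best constants, and the price of bracketing when different sources pay in different goods.

\newpage
\section*{Appendix: Omitted Proofs}

Throughout, $Z$ is a standard normal variable with distribution function $\Phi$ and density $\varphi$. The quantile function of a random variable $S$ is $F_S^{-1}$. We abbreviate $K_{\bar P}$ to $K_P$, so that $K_P=\sum_iK_{P_i}$. We use three elementary facts about a gamble $p$.

\begin{itemize}
\item[(F1)] $K_p$ is continuous and nondecreasing, with values in $[0,1]$. Its limits $K_p(-\infty)$ and $K_p(+\infty)$ are the smallest and largest prizes.
\item[(F2)] The derivatives $\Lambda_p',\Lambda_p'',\Lambda_p'''$ at $t$ are the mean, variance and third central moment of the law proportional to $p(x)e^{tx}$. Hence $0\le\Lambda_p'\le1$, $0\le\Lambda_p''\le1/4$ and $|\Lambda_p'''|\le\Lambda_p''$.
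\item[(F3)] If all probabilities of $p$ are at least $\eta>0$ and $t>0$, then $K_p(+\infty)-K_p(t)$ and $K_p(-t)-K_p(-\infty)$ are at most $\ln(1/\eta)/t$.
\end{itemize}

We also use four published inequalities. In the first two, $W=\sum_iX_i$ is a sum of independent mean-zero variables with $|X_i|\le1$ and total variance $\sigma^2>0$, so that $\sum_i\E|X_i|^3\le\sigma^2$.

\begin{itemize}
\item[(T1)] \citep{Shev} $\sup_x|\Prb(W\le\sigma x)-\Phi(x)|\le0.56\,\sigma^{-3}\sum_i\E|X_i|^3\le0.56/\sigma$. Consequently, if $h:\bR\to[0,1]$ has upper level sets that are intervals, then $|\E h(W)-\E h(\sigma Z)|\le1.12/\sigma$.
\item[(T2)] \citep{Gold} $\int_0^1|F_W^{-1}(\alpha)-\sigma\Phi^{-1}(\alpha)|\,d\alpha\le\sigma^{-2}\sum_i\E|X_i|^3\le1$.
\item[(T3)] \citep{Maurer} Let $\Theta$ be countable, and let $g_i:\Theta\to\bR$ and $f_i:\Theta\to\bR^m$ satisfy $|g_i(\theta)-g_i(\theta')|\le\|f_i(\theta)-f_i(\theta')\|_2$. For independent uniform signs $\epsilon_i$ and $\epsilon_{ij}$,
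\[
\E\sup_\theta\sum_i\epsilon_ig_i(\theta)\le\sqrt2\,\E\sup_\theta\sum_{i,j}\epsilon_{ij}f_{ij}(\theta).
\]
\item[(T4)] \citep{McD} If $Y$ is a function of $n$ independent variables that changes by at most $1$ when one of them changes, then $\Prb(Y>\E Y+s)\le e^{-2s^2/n}$ for $s>0$.
\end{itemize}

\subsection*{Proof of Theorem \ref{thm:main}}

{\bf Step 1: Quantiles of the total.} Call $S$ a \emph{standard sum} if it is a sum of finitely many independent variables, each with finite support in an interval of length one. If $S$ is a standard sum, so are $-S$ and $S+c$. For $z>0$, let
\[
\xi_S(z)=\inf_{t>0}\Big\{K_S(t)+\frac{z^2}{2t}\Big\}.
\]

\begin{lemma}\label{lem:quantile}
For every standard sum $S$ and every $z>0$,
\[
\Prb\big(S>\xi_S(z)+25\big)\ \le\ 1-\Phi(z)\ \le\ \Prb\big(S\ge\xi_S(z)-50\big).
\]
Hence $\xi_S(z)-50\le F_S^{-1}(\Phi(z))\le\xi_S(z)+25$ for all but finitely many $z>0$.
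\end{lemma}

\begin{proof}
The second statement follows from the first whenever $\Phi(z)$ is not a value of the distribution function of $S$. If $S$ is constant, then $\xi_S(z)=S$ and the first statement is clear. So assume that $S$ is not constant, and put $\Lambda=\Lambda_S$ and $a=25$.

For $t\ge0$, let $\Prb_t$ have density $e^{tS-\Lambda(t)}$ with respect to $\Prb$. Under $\Prb_t$, the summands remain independent and keep their supports. Put
\[
x_t=\Lambda'(t),\quad\sigma^2=\Lambda''(t),\quad W=S-x_t,\quad y=t\sigma,\quad r=r(t)=\sqrt{2(tx_t-\Lambda(t))}.
\]
For every event $E$,
\begin{equation}\label{eq:tilt}
\Prb(E)=e^{-r^2/2}\,\E_t[e^{-tW}\one_E].
\end{equation}
For $v\ge0$, define
\[
\psi(v)=e^{v^2/2}(1-\Phi(v))=\int_0^\infty e^{-vx}\varphi(x)\,dx .
\]
The function $\psi$ is convex and decreasing, and $v\psi(v)$ is increasing. Also $\psi(0)=1/2$, $\psi(1)>1/4$ and $\psi(1)-\psi(2)>0.09$. By (F2), $\Lambda''(s)/\sigma^2\in[e^{-t},e^t]$ for $s\in[0,t]$. Since $r^2=2\int_0^ts\Lambda''(s)\,ds$, we get $e^{-t/2}y\le r\le e^{t/2}y$, and therefore
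\begin{equation}\label{eq:mills}
e^{-t/2}\le\psi(y)/\psi(r)\le e^{t/2}.
\end{equation}
We claim that
\begin{align}
\E_t[e^{-tW}\one_{\{W>a\}}]&\le\psi(r),\label{eq:up}\\
\E_t[e^{-tW}\one_{\{W\ge-a\}}]&\ge e^{-ta}\psi(r).\label{eq:low}
\end{align}

To prove \eqref{eq:up}, let $h(w)=e^{-t(w-a)}\one_{\{w>a\}}$. Since $\varphi(x+a/\sigma)\le\varphi(x)e^{-ax/\sigma}$, we have $\E h(\sigma Z)\le\psi(y+a/\sigma)$. By (T1),
\[
\E_th(W)\le\psi(y+a/\sigma)+1.12/\sigma .
\]
There are three cases.
\begin{itemize}
\item If $y\ge1$, then $\psi(y)\ge1/(4y)$. So $1.12/\sigma\le4.48\,t\,\psi(y)$, and $\E_th(W)\le e^{5t}\psi(y)$.
\item If $y<1$ and $\sigma\ge12.5$, put $\kappa=12.5/\sigma\le1$. By convexity, $\psi(y)-\psi(y+\kappa)\ge\kappa(\psi(1)-\psi(2))>1.12/\sigma$. Since $a/\sigma\ge\kappa$, we get $\E_th(W)\le\psi(y)$.
\item If $y<1$ and $\sigma<12.5$, Chebyshev's inequality gives $\E_th(W)\le\Prb_t(W>a)\le1/4<\psi(y)$.
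\end{itemize}
In each case, the left side of \eqref{eq:up} equals $e^{-ta}\E_th(W)\le e^{-20t}\psi(y)$. This is at most $\psi(r)$ by \eqref{eq:mills}.

To prove \eqref{eq:low}, suppose first that $\sigma<12.5$. The left side is at least $e^{-ta}\Prb_t(|W|\le a)\ge\frac34e^{-ta}$, and $\psi(r)\le1/2$. Suppose next that $\sigma\ge12.5$. Applying (T1) to $h(w)=\one_{\{w\ge-a\}}\min\{1,e^{-tw}\}$ shows that the left side is at least
\[
\psi(y)+\Prb(-a/\sigma\le Z\le0)-1.12/\sigma .
\]
The middle term is at least $12.5\,\varphi(1)/\sigma>1.12/\sigma$. So the left side is at least $\psi(y)$, which is at least $e^{-ta}\psi(r)$ by \eqref{eq:mills}.

We now deduce the lemma. The function $r(t)$ increases continuously and strictly from $0$ to a limit $r_\infty$, where $e^{-r_\infty^2/2}=\Prb(S=\max S)$. The derivative of $K_S(t)+z^2/(2t)$ in $t$ is $(r(t)^2-z^2)/(2t^2)$. If $z\ge r_\infty$, then $\xi_S(z)=\max S$, and the lemma holds because $1-\Phi(z)\le e^{-z^2/2}\le\Prb(S=\max S)$.

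Otherwise $z=r(t^*)$ for some $t^*>0$, and $\xi:=\xi_S(z)=x_{t^*}$. By \eqref{eq:tilt} and \eqref{eq:up} at $t^*$,
\[
\Prb(S>\xi+a)\le e^{-z^2/2}\psi(z)=1-\Phi(z).
\]
If $\xi-a\le x_0$, then \eqref{eq:low} at $t=0$ gives $\Prb(S\ge\xi-2a)\ge1/2\ge1-\Phi(z)$. If $\xi-a>x_0$, choose $t\in(0,t^*)$ with $x_t=\xi-a$. Since $t^*$ maximizes $s\xi-\Lambda(s)$ over $s$, we have $z^2/2\ge t\xi-\Lambda(t)=r(t)^2/2+ta$. By \eqref{eq:tilt} and \eqref{eq:low},
\[
\Prb(S\ge\xi-2a)\ge e^{-r(t)^2/2-ta}\psi(r(t))\ge e^{-z^2/2}\psi(z)=1-\Phi(z).\qedhere
\]
\end{proof}

\noindent{\bf Step 2: From certainty equivalents to dominance.}

\begin{lemma}\label{lem:compare}
Let $S$ and $T$ be standard sums and let $c\in\bR$.

(i). If $K_S+c\ge K_T$ on $\bR$, then $S+c+75\ge_1T$.

(ii). If $K_S+c\ge K_T$ on $(-\infty,0]$, then $S+c+83\ge_2T$.
\end{lemma}

\begin{proof}
Replacing $S$ by $S+c$, we may assume $c=0$. If $K_S\ge K_T$ on $(0,\infty)$, then $\xi_S\ge\xi_T$. By Lemma \ref{lem:quantile}, $F_S^{-1}\ge F_T^{-1}-75$ almost everywhere on $(1/2,1)$. If $K_S\ge K_T$ on $(-\infty,0)$, then $K_{-T}\ge K_{-S}$ on $(0,\infty)$, because $K_{-S}(t)=-K_S(-t)$. The same argument applied to $-T$ and $-S$ then gives $F_S^{-1}\ge F_T^{-1}-75$ almost everywhere on $(0,1/2)$. This proves (i).

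For (ii), let $D(\alpha)=\int_0^\alpha(F_S^{-1}-F_T^{-1})$. We must show that $D(\alpha)\ge-83\alpha$ for all $\alpha\in(0,1]$. For $\alpha\le1/2$, we have just seen that $D(\alpha)\ge-75\alpha$. Let $\sigma_S,\sigma_T$ be the standard deviations. By (T2), $|D-\tilde D|\le2$, where
\[
\tilde D(\alpha)=\alpha(\E S-\E T)-(\sigma_S-\sigma_T)\,\varphi(\Phi^{-1}(\alpha)).
\]
The hypothesis at $t=0$ says that $\E S\ge\E T$. If $\sigma_S\le\sigma_T$, then $\tilde D\ge0$. Otherwise $\tilde D$ is nondecreasing on $[1/2,1]$, and $\tilde D(1/2)\ge-37.5-2$. In both cases, $D(\alpha)\ge-41.5\ge-83\alpha$ for $\alpha\ge1/2$.
\end{proof}

\noindent{\bf Step 3: A supporting rule.} Let $I=\bR$ when we want $\ge_1$, and let $I=(-\infty,0]$ when we want $\ge_2$. Call a finite set $G\subset I$ a \emph{grid} if, for every $t\in I$, there is $g\in G$ such that $|K_p(t)-K_p(g)|\le1/(2n)$ for all gambles $p$ in the problem. A grid exists because $t\mapsto(K_p(t))_p$ has a bounded image in a finite-dimensional space. Any finite subset of $I$ that contains a grid is a grid.

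A \emph{fractional profile} is a list $\lambda=(\lambda_1,\dots,\lambda_n)$, where $\lambda_i$ is a probability vector on $M_i$. Let
\[
K_\lambda=\sum_i\sum_{p\in M_i}\lambda_i(p)K_p .
\]
This is an average of certainty equivalents, not the certainty equivalent of a compound lottery. Profiles are a special case. If $K_\lambda\ge K_P-c$ on a grid, then $K_\lambda\ge K_P-c-1$ on $I$.

\begin{lemma}\label{lem:support}
For every profile $P$ and grid $G$, there are a probability measure $\mu$ with support $G$ and a fractional profile $\lambda$ such that $K_\lambda\ge K_P-1$ on $I$ and, for every $i$, each gamble in $\supp\lambda_i$ maximizes $R_\mu$ on $M_i$.
\end{lemma}

\begin{proof}
Let $\lambda$ maximize $\sum_{g\in G}K_\lambda(g)$ subject to $K_\lambda\ge K_P$ on $G$. This linear program is bounded, and $P$ is feasible. By duality, there are multipliers $y_g\ge0$ such that $\lambda$ maximizes $\sum_g(1+y_g)K_\lambda(g)$ over all fractional profiles. Take $\mu(g)$ proportional to $1+y_g$. The objective is then a positive multiple of $\sum_i\sum_p\lambda_i(p)R_\mu(p)$, which is maximized menu by menu.
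\end{proof}

\noindent{\bf Step 4: Rounding.}

\begin{lemma}\label{lem:round}
For every fractional profile $\lambda$ of an $(n,\eta)$-problem, there is a profile $Q$ with $Q_i\in\supp\lambda_i$ for all $i$ and
\[
\sup_{t\in\bR}|K_Q(t)-K_\lambda(t)|\le2L+40 .
\]
\end{lemma}

\begin{proof}
Say that menu $i$ is \emph{split} if $\lambda_i$ is not degenerate. Let $A$ be the set of split menus, and suppose that $N=|A|\ge1$. Consider fractional profiles $\tilde\lambda$ with $\supp\tilde\lambda_i\subseteq\supp\lambda_i$ for all $i$. Put
\[
H=\sum_{i\in A}\sum_p\lambda_i(p)\Lambda_p,\qquad h=\sum_{i\in A}\sum_p\lambda_i(p)K_p,
\]
and define $\tilde H,\tilde h$ from $\tilde\lambda$ in the same way. Then $K_{\tilde\lambda}-K_\lambda=\tilde h-h$.

A \emph{test} is a requirement that some linear function take the same value at $\tilde\lambda$ as at $\lambda$. Given at most $N/2$ tests, the $\tilde\lambda$ that pass them form a polytope containing $\lambda$. In the coordinates of the menus in $A$, this polytope is defined by nonnegativity and at most $N+N/2$ equations. An extreme point therefore has at most $N+N/2$ positive coordinates in these menus, so it has at most $N/2$ split menus. A \emph{round} replaces $\lambda$ by such an extreme point. We give two choices of tests and bound the \emph{error} $\sup_t|\tilde h(t)-h(t)|$ of the round.

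\emph{Coarse tests.} Fix an integer $r\ge0$. For $j=1,\dots,r$, let
\[
t_j=\inf\{t\in\bR:h(t)\ge jN/(r+1)\}\in[-\infty,+\infty],
\]
and require $\tilde h(t_j)=h(t_j)$. Put $t_0=-\infty$ and $t_{r+1}=+\infty$. By (F1), $h$ and $\tilde h$ are continuous and nondecreasing with values in $[0,N]$. For real $t$ with $t_j\le t<t_{j+1}$, both $h(t)$ and $\tilde h(t)$ therefore lie between $jN/(r+1)$ and $(j+1)N/(r+1)$. Hence
\begin{equation}\label{eq:coarse}
\sup_t|\tilde h(t)-h(t)|\le N/(r+1).
\end{equation}
With $r=\lfloor N/2\rfloor$, the error is at most $2$. After at most $\log_2n+1$ such rounds no menu is split, and the total error is at most $2\log_2n+2$. This proves the lemma if $L=\log_2n$.

\emph{Fine tests.} Now let $\eta>0$, $b=\ln(1/\eta)$ and $J=\ln b\ge1$. Suppose that $N\ge20$, and put
\[
r=\lfloor N/20\rfloor\ge N/40,\qquad\underline t=N^{-2},\qquad\bar t=N^2b,\qquad\rho=(\bar t/\underline t)^{1/r}.
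\]
Take as \emph{nodes} the point $0$, the points $\pm\underline t\rho^j$ for $0\le j\le r$, and at most $r-1$ further points of $[-\bar t,\bar t]$. Choose the further points so that $H'$ rises by at most $N/r$ between consecutive nodes. This is possible because $H'$ is continuous and nondecreasing with values in $[0,N]$. Require $\tilde H=H$ and $\tilde H'=H'$ at every node. There are at most $2(3r+2)\le N/2$ tests. We bound the error for $t\ge0$; the case $t\le0$ is symmetric.
\begin{itemize}
\item Let $0\le t\le\underline t$. Then $h(t)$ and $\tilde h(t)$ are averages of $H'$ and $\tilde H'$ over $[0,t]$, so both lie in $[H'(0),H'(\underline t)]$. By (F2), they differ by at most $N\underline t/4\le1/N$.
\item Let $s\le t\le s'$ for consecutive nodes $s,s'$ in $[\underline t,\bar t]$. The nondecreasing functions $H'$ and $\tilde H'$ agree at $s$ and $s'$, so they differ by at most $N/r$ in between. Since $\tilde H(s)=H(s)$,
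\[
|\tilde h(t)-h(t)|\le\frac{t-s}{t}\cdot\frac Nr\le\frac{N\ln\rho}{r}=\frac{N(4\ln N+J)}{r^2}.
\]
\item Let $t\ge\bar t$. By (F1) and (F3), both $h(t)$ and $\tilde h(t)$ lie in $[h(\bar t),h(\bar t)+Nb/\bar t]$, so they differ by at most $1/N$.
\end{itemize}
The error of the round is thus at most
\[
e(N)=1600\,(4\ln N+J)/N .
\]
For $N\ge20$, the function $e$ is decreasing and $e(2N)\le\frac34e(N)$.

Let $N_0=2^{18}J$. Use fine tests while $N\ge N_0$ and coarse tests afterwards. Since $N$ at least halves in each round, the fine rounds have total error at most
\[
4e(N_0)\le4\cdot1600\cdot55/2^{18}<2 .
\]
There are at most $\log_2N_0+1=19+\log_2J$ coarse rounds, each with error at most $2$. The total error is at most $2\log_2J+40$, which proves the lemma if $L=\log_2J$.
\end{proof}

\noindent{\bf Step 5: Proof of part i).} Take $\mu$ and $\lambda$ from Lemma \ref{lem:support}, and round $\lambda$ to $Q$ by Lemma \ref{lem:round}. Then $Q$ is a narrow choice of $R_\mu$, and $K_Q+2L+41\ge K_P$ on $I$. Lemma \ref{lem:compare} gives the two dominance statements. When $I=(-\infty,0]$, the rule is risk averse.

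Now let the problem be generic. We claim that the constant function $1$ and the functions $K_p$, for the risky gambles $p$ in the problem, are linearly independent on $I$. Suppose that $a_0+\sum_pa_pK_p=0$ on $I$. By analyticity, $a_0t+\sum_pa_p\Lambda_p(t)=0$ on $\bR$. Let $x_p$ be the largest prize of $p$ and $\gamma_p$ its top gap. As $t\to+\infty$,
\[
\Lambda_p(t)=x_pt+\ln p(x_p)+(c_p+o(1))e^{-\gamma_pt}\qquad\text{for some }c_p>0 .
\]
The affine terms must sum to zero. If some $a_p$ were nonzero, the term with the smallest $\gamma_p$ among those with $a_p\ne0$ could not cancel, because the gaps are distinct. So all $a_p$ vanish, and then $a_0=0$.

We may therefore choose the grid $G$ at the outset so that these functions are linearly independent on $G$. Then there is $\nu\in\bR^G$ with $\sum_g\nu(g)=0$ such that $\sum_g\nu(g)K_p(g)$ equals $1$ if the risky gamble $p$ is one of the $Q_i$, and equals $-1$ for every other risky gamble in the problem. Since $\mu$ has support $G$, the vector $\mu+\epsilon\nu$ is a probability measure for small $\epsilon>0$. Let $p\in M_i$ with $p\ne Q_i$. If $p$ or $Q_i$ is risky, the perturbation strictly increases the advantage of $Q_i$ over $p$. If both are sure amounts, the advantage was already strict and is unchanged. So $Q$ is the only narrow choice of $R_{\mu+\epsilon\nu}$.

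\medskip
\noindent{\bf Step 6: Proof of part ii).} The claim is trivial if $L<5$. Otherwise let $d=\lfloor L\rfloor-4\ge1$. We construct $2^d-1$ menus with prizes in $[0,5]$ and a loss of at least $d/2$. We then divide all amounts by $5$, which maps the family of additive rules onto itself, and add copies of the menu $\{\delta_0\}$ until there are $n$ menus. The resulting loss is at least $d/10\ge(L-5)/10$.

For $a=0,\dots,2^d$, let $\theta_a=100^{2a}$, and let $B_a$ pay $0$ with probability $e^{-\theta_a}$ and $1$ otherwise. For $j=1,\dots,2^d$, let $\tau_j=100^{2j-1}$. We have
\[
K_{B_a}(-\tau)=-\frac1\tau\ln\big(e^{-\theta_a}+(1-e^{-\theta_a})e^{-\tau}\big).
\]
This lies in $[0,\theta_a/\tau]$ for every $\tau>0$. For $1\le\tau\le\theta_a$, it lies between $1-e^{\tau-\theta_a}/\tau\ge1-\tau/\theta_a$ and $1$; the inequality holds because $xe^{-x}$ decreases on $[1,\infty)$. Hence, for every $j$,
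\begin{equation}\label{eq:steps}
\sum_a\big|K_{B_a}(-\tau_j)-\one_{\{a\ge j\}}\big|\le\sum_a100^{-|2a-2j+1|}\le0.03 .
\end{equation}

Index the menus by the $2^d-1$ dyadic intervals $v=(a,c]\subseteq(0,2^d]$ of length at least $2$. If $v$ has midpoint $b$, put $U_v=B_b*B_b$ and $V_v=B_a*B_c$. With $\epsilon=2^{-d}/10$, let
\[
M_v=\{\,U_v*U_v+\epsilon,\ \ V_v*V_v+\epsilon,\ \ U_v*V_v\,\}.
\]
Every probability is at least $\exp(-4\theta_{2^d})$. This is at least $\eta$, because
\[
\ln(4\theta_{2^d})=\ln4+2^{d+1}\ln100\le2^{d+4}\le\ln\ln(1/\eta).
\]

Let $P$ select the third option from every menu. Under any additive rule, the average value of the first two options exceeds the value of the third by $\epsilon$. So a narrow choice $Q$ never selects the third option, and
\[
K_Q-K_P=(2^d-1)\epsilon+\sum_vs_v\,(K_{U_v}-K_{V_v})
\]
for some signs $s_v\in\{-1,1\}$. Let
\[
\chi_v(j)=2\cdot\one_{\{b\ge j\}}-\one_{\{a\ge j\}}-\one_{\{c\ge j\}}.
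\]
This equals $1$ on the left half of $v$, $-1$ on the right half, and $0$ outside $v$. Each integer is an endpoint of at most $2d$ of the intervals and the midpoint of at most one. By \eqref{eq:steps},
\[
\sum_v\big|K_{U_v}(-\tau_j)-K_{V_v}(-\tau_j)-\chi_v(j)\big|\le0.03\,(2d+2)\le0.12\,d .
\]
Start from $(0,2^d]$, and repeatedly pass to the half of the current interval $v$ on which $s_v\chi_v=-1$. After $d$ steps we reach an index $j$ with $\sum_vs_v\chi_v(j)=-d$. For this $j$,
\begin{equation}\label{eq:gap}
K_Q(-\tau_j)-K_P(-\tau_j)\le0.1-d+0.12\,d\le-\tfrac34d .
\end{equation}

Consider the strictly increasing and concave utility index
\[
u(x)=-\sum_{j=1}^{2^d}\exp\big(\tau_j(K_P(-\tau_j)-x)\big),
\]
which does not depend on $Q$. The expected utility of $\bar P$ is $-2^d$. For $c\le d/2$, \eqref{eq:gap} and $\tau_j\ge100$ show that the expected utility of $\bar Q+c$ is at most $-e^{25d}<-2^d$. So $\ell(Q)\ge d/2$. \qed

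\subsection*{Proof of Theorem \ref{thm:class}}

Theorem \ref{thm:main} gives iii) $\Rightarrow$ ii), and ii) $\Rightarrow$ i) is clear. Suppose that iii) fails, so that $R_\mu\notin\cR$ for some $\mu$. Since $\cR$ is closed, there are gambles $p_1,\dots,p_k$ and $\epsilon>0$ such that every $R\in\cR$ satisfies $|R(p_j)-R_\mu(p_j)|>2\epsilon$ for some $j$. All rules agree on sure amounts, so we may take each $p_j$ to be risky. Then $x_j=R_\mu(p_j)\in(0,1)$, and we may shrink $\epsilon$ so that $x_j\pm\epsilon\in[0,1]$.

Form a problem from $\lfloor n/(2k)\rfloor$ copies of each of the $2k$ menus
\[
\{p_j,\delta_{x_j+\epsilon}\},\qquad\{p_j,\delta_{x_j-\epsilon}\},
\]
and fill the remaining places with $\{\delta_0\}$. Let the true preference be represented by $R_\mu$. It satisfies the two axioms, and $\ell(Q)=\sum_i(\max_{M_i}R_\mu-R_\mu(Q_i))$.

Fix $R\in\cR$. If $R(p_j)>x_j+2\epsilon$, then $R$ selects $p_j$ from the first menu. If $R(p_j)<x_j-2\epsilon$, then $R$ selects the sure amount from the second. In either case the DM loses $\epsilon$ in every copy of that menu. Hence $\pi_\cR(n,0)\ge\epsilon\lfloor n/(2k)\rfloor$ for all $n$, and i) fails. \qed

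\subsection*{Proof of Theorem \ref{thm:logit}}

\begin{lemma}\label{lem:signs}
If $f_1,\dots,f_N:\bR\to[0,1]$ are nondecreasing and $\epsilon_1,\dots,\epsilon_N$ are independent uniform signs, then $\E\sup_t|\sum_j\epsilon_jf_j(t)|\le2\sqrt N$.
\end{lemma}

\begin{proof}
Write $f_j(t)=\int_0^1\one_{\{f_j(t)>y\}}\,dy$. For fixed $y$, the sets $\{j:f_j(t)>y\}$ increase with $t$, so they are initial segments of one ordering of the indices. Hence $\sup_t|\sum_j\epsilon_j\one_{\{f_j(t)>y\}}|$ is at most the largest absolute value reached by a simple random walk in $N$ steps. By Doob's inequality, its expectation is at most $2\sqrt N$. Integrating over $y$ proves the lemma.
\end{proof}

For part i), take $I=(-\infty,0]$ under Risk Aversion and $I=\bR$ otherwise. Fix a grid $G\subset I$ for the finitely many gambles that can occur. Below, $\mu$ ranges over the probability measures on $G$. Put $s=\sqrt{(n/2)\ln(2/\delta)}$.

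\medskip
\noindent{\bf Step 1: Typical realizations.} Let $w_i(\mu)=\max_{p\in M_i}R_\mu(p)$, which is a random element of $[0,1]$, and let
\[
Y_1=\max_\mu\sum_i\big(w_i(\mu)-\E w_i(\mu)\big).
\]
List $M_i$ as $p_{i1},\dots,p_{im}$, with repetitions if needed. The maximum of $m$ numbers is $1$-Lipschitz in the Euclidean norm. We apply symmetrization, then (T3) to the $\mu$ with rational weights, and then Lemma \ref{lem:signs}:
\[
\E Y_1\le2\,\E\max_\mu\sum_i\epsilon_iw_i(\mu)\le2\sqrt2\,\E\max_{g\in G}\sum_{i,j}\epsilon_{ij}K_{p_{ij}}(g)\le6\sqrt{mn}.
\]
Put $D=6\sqrt{mn}+s$, and call a realization \emph{typical} if $Y_1\le D$. By (T4), this has probability at least $1-\delta/2$.

There are finitely many realizations. By Weak Order, some profile $P^0$ of some typical realization satisfies $\bar P^0\succsim\bar P$ for every profile $P$ of every typical realization. Typicality gives
\begin{equation}\label{eq:target}
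\sum_g\mu(g)K_{P^0}(g)\le\sum_i\E w_i(\mu)+D\qquad\text{for all }\mu .
\end{equation}

\noindent{\bf Step 2: A logit policy.} A \emph{policy} $\lambda$ specifies a probability vector $\lambda_i(\cdot\,|M_i)$ for every $i$ and every possible value of $M_i$. Let
\[
K_\lambda=\sum_i\E\sum_{p\in M_i}\lambda_i(p\,|M_i)K_p .
\]
Then $\sum_i\E w_i(\mu)=\max_\lambda\sum_g\mu(g)K_\lambda(g)$. By \eqref{eq:target} and the minimax theorem, some policy satisfies $K_\lambda\ge K_{P^0}-D$ on $G$.

Let $\mathcal E(\lambda)$ be the sum over $i$ of the expected entropy of $\lambda_i(\cdot\,|M_i)$. Let $\lambda^*$ maximize $\mathcal E$ subject to $K_\lambda\ge K_{P^0}-D-1$ on $G$. This concave program has a strictly feasible point. So there are multipliers $y_g\ge0$ such that $\lambda^*$ maximizes $\mathcal E(\lambda)+\sum_gy_gK_\lambda(g)$ over all policies. This problem separates across menus, and its unique solution is
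\[
\lambda_i^*(p\,|M_i)\ \propto\ \exp\Big(\sum_gy_gK_p(g)\Big).
\]
This is the logit rule with $\beta=\sum_gy_g$ and $\mu=y/\beta$. If $\beta=0$, any $\mu$ will do.

\medskip
\noindent{\bf Step 3: The realized loss.} Let $Q$ be the profile selected by this rule. The gambles $Q_i$ are independent random elements, and $\E K_Q=K_{\lambda^*}$. Let $Y_2=\max_{g\in G}(K_{\lambda^*}(g)-K_Q(g))$. Symmetrization and Lemma \ref{lem:signs} give $\E Y_2\le4\sqrt n$. By (T4), $Y_2\le4\sqrt n+s$ with probability at least $1-\delta/2$.

Hence, with probability at least $1-\delta$, the realization is typical and
\[
K_Q+10\sqrt{mn}+2s+2\ge K_{P^0}\qquad\text{on }I .
\]
On this event, Lemma \ref{lem:compare} and the axioms give
\[
\bar Q+10\sqrt{mn}+2s+85\ \succsim\ \bar P^0\ \succsim\ \bar P
\]
for every profile $P$ of the realized problem. This proves part i).

\medskip
\noindent{\bf Step 4: Proof of part ii).} For a lottery $p$, let $A(p)=\sum_xp(x)e^{-x}$ and $B(p)=\sum_xp(x)e^{-2x}$. Both are multiplicative under convolution. The expected utility of $p$ under $u(x)=-e^{-x}-e^{-2x}$ is $-A(p)-B(p)$.

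Let $q=\frac12\delta_0+\frac12\delta_{1/2}$, and let $p=\delta_{x_0}$, where $x_0\in(0,1/2)$ solves $e^{-3x_0}=A(q)B(q)$. Since $B(p)=A(p)^2$ while $B(q)>A(q)^2$, we have
\begin{equation}\label{eq:pq}
A(p)B(p)=A(q)B(q),\qquad\kappa:=\ln\frac{A(p)}{A(q)}\ne0 .
\end{equation}

Let each menu be $\{p\}$, $\{q\}$ or $\{p,q\}$, with probabilities $1/4$, $1/4$ and $1/2$. Choose the initial wealth so that, with $n/2$ copies of each gamble, $A$ and $B$ take a common value $a$ at final wealth. This is possible because adding $w$ multiplies $A/B$ by $e^w$. A profile with $n/2+X$ copies of $p$, together with a transfer $c\ge0$, has expected utility
\[
-a\big(e^{\kappa X-c}+e^{-\kappa X-2c}\big)\le-a\,e^{|\kappa X|-2c}.
\]
If $X=0$ is feasible, the optimal expected utility is $-2a$, so the loss of this profile is at least $(|\kappa X|-\ln2)/2$. By the law of large numbers, $X=0$ is feasible with probability tending to one.

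Under an isolated procedure, the events $\{Q_i=p\}$ are independent, with probabilities in $[1/4,3/4]$. So $X$ has variance at least $3n/16$. By (T1), $\Prb(|X|\le\sqrt n/10)\le1/4$ for large $n$, uniformly over procedures. Part ii) follows with $\gamma=|\kappa|/40$. \qed

\subsection*{Proof of Proposition \ref{prop:eu}}

Take $p$ and $q$ as in \eqref{eq:pq}, and let $o=\frac12p+\frac12q$. By the inequality of arithmetic and geometric means, $A(o)B(o)>A(p)B(p)$. So for some $\epsilon\in(0,1/2)$ and $\gamma>0$,
\[
A(o+\epsilon)B(o+\epsilon)=e^{3\gamma}A(p)B(p).
\]
The problem consists of $n$ copies of $\{p,o+\epsilon\}$ and $n$ copies of $\{q,o+\epsilon\}$. Let $P$ select $p$ and $q$ throughout. Choose the initial wealth $w$ so that $A(\bar P+w)=B(\bar P+w)=:a$.

For every continuous and strictly increasing $v$,
\[
CE_v(o+\epsilon)>CE_v(o)\ge\min\{CE_v(p),CE_v(q)\}.
\]
So every narrow choice $Q$ of $CE_v$ selects $o+\epsilon$ at least $n$ times, and $A(\bar Q+w)B(\bar Q+w)\ge e^{3\gamma n}a^2$. With a transfer $c$, its expected utility is at most
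\[
-2\sqrt{A(\bar Q+w+c)\,B(\bar Q+w+c)}\le-2a\,e^{3(\gamma n-c)/2}.
\]
For $c<\gamma n$, this is below $-2a$, the expected utility of $P$. \qed

\subsection*{Proof of Proposition \ref{prop:cn}}

For part i), take a grid $G\subset\bR$ for all the gambles $p^s$ in the problem, and let $K_\lambda^s=\sum_{i,p}\lambda_i(p)K_{p^s}$. Solve the linear program of Lemma \ref{lem:support} with one constraint for each pair $(s,g)$ and with objective $\sum_{s,g}K^s_\lambda(g)$. This gives a state-priced rule $R_\mu$ and a fractional profile $\lambda$, supported on maximizers of $R_\mu$, such that $K_\lambda^s\ge K_P^s-1$ on $\bR$ for every $s$.

Round $\lambda$ as in Lemma \ref{lem:round}, using $r=\lfloor N/(2k)\rfloor$ coarse tests for each state. There are at most $N/2$ tests in all, and by \eqref{eq:coarse} each round has error at most $2k$ in every state. At most $\log_2(2n)$ rounds are needed. Applying Lemma \ref{lem:compare}(i) state by state completes the proof.

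For part ii), let the two states be equally likely, and write $(x,y)$ for the option that pays $x$ for sure in the first state and $y$ for sure in the second. Take $n$ copies of the menu $\{(1,0)\}$ and $n$ copies of $\{(1,\frac14),(0,\frac34)\}$. The unconditional law of $(1,\frac14)$ is that of $(0,\frac34)$ plus $\frac14$. So a rule that neglects correlation always selects $(1,\frac14)$, and the total is $(2n,n/4)$. Selecting the other option gives $(n,3n/4)$. Under $u(x)=-e^{-x}$, the certainty equivalent of the first total is at most $n/4+\ln2$, and that of the second is at least $3n/4$. \qed

\end{document}
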